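\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ex{\mathbb{E}}
\newcommand\Cyc{\textup{Cyc}}
\newcommand\Sym{\textup{Sym}}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\dg{\trianglerighteq}
\newcommand\one{\mathbf{1}}
\newcommand\mm[1]{\langle #1\rangle}

\title{Optimal Rectangular Matrix Multiplication\\
in Abelian Groups of Bounded Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the group-theoretic approach to matrix multiplication
reaches the best known exponent for every rectangular shape, and that
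for thin shapes the powers of one fixed abelian group reach the
optimal exponent exactly. In particular, for each $\kappa<1/2$ and all
sufficiently large $m$, simultaneous triple product property
constructions in powers of $\Z/m\Z$ multiply $n\times n^\kappa$ by
$n^\kappa\times n$ matrices with exponent $2$. For square matrices we
obtain wreath products with exponent arbitrarily close to $9/4$, in
place of the $2.41$ of Cohn, Kleinberg, Szegedy, and Umans.
\end{abstract}

\section{Introduction}

A \emph{shape} is a triple $s=(s_1,s_2,s_3)$ of positive real numbers.
Its exponent $\omega(s)$ is the least $\gamma$ such that an
$n^{s_1}\times n^{s_2}$ matrix can be multiplied by an
$n^{s_2}\times n^{s_3}$ matrix over $\mathbb C$ in $n^{\gamma+o(1)}$
operations. The exponent is symmetric in $s$, and we order the entries
so that $s_3$ is the smallest. The size of the largest matrix gives
$\omega(s)\ge s_1+s_2$. The usual exponent is $\omega=\omega(1,1,1)$.

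Cohn and Umans \cite{CU} proposed to bound $\omega$ by embedding
matrix products in group algebras. Cohn, Kleinberg, Szegedy, and Umans
\cite{CKSU} proved $\omega<2.41$ in this way, and announced a version
of the Coppersmith--Winograd bound $2.376$ \cite{CW}. Their
constructions pack many matrix products into a power of a fixed cyclic
group, using the \emph{simultaneous triple product property}, and then
pass to a wreath product. Their conjecture on strong USPs would have
given exponent $2$ in powers of $\Z/3\Z$. It was later shown that no
fixed abelian group can do this for square matrices \cite{BCCGNSU}.

The laser method applied to the Coppersmith--Winograd tensors, which
are monomial degenerations of cyclic group algebras \cite{AV}, has
reached about $2.371$ for $\omega$ \cite{Dup}, and
$\omega(1,1,\kappa)=2$ for $\kappa\le0.3213$ \cite{VXXZ}. Recently
OpenAI \cite{OAI} proved $\omega\le9/4$ by a different method. The
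extension to other shapes, by Uzna\'nski \cite{Uz} and by Amanov, van
den Berg, and Zuiddam \cite{ABZ}, states that $\omega(s)\le\Omega(s)$,
where
\[
\Omega(s)=
\begin{cases}
s_1+s_2 & \text{if } s_3<s_1s_2/(s_1+s_2),\\[4pt]
\dfrac{(s_1s_2+s_2s_3+s_3s_1)^2}{4s_1s_2s_3} & \text{otherwise.}
\end{cases}
\]
We call $s$ \emph{thin} in the first case. Those proofs use linear
changes of basis and the asymptotic spectrum of tensors, and they do
not produce subsets of a group.

In this paper we construct such subsets. For a nontrivial finite
abelian group $H$, let $\omega_H(s)$ be the best bound on $\omega(s)$
given by the simultaneous triple product property in powers of $H$
(Definition~\ref{def:omegaH}).

\begin{theorem}\label{thm:main}
For every shape $s$ and every $\varepsilon>0$ there is an $m_0$ with
the following property. Let $H$ be a finite abelian group generated by
$d\ge1$ elements, with $|H|\ge m_0^d$. Then
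\begin{enumerate}
\item[(a)] $\omega_H(s)\le\Omega(s)+\varepsilon$, and
\item[(b)] if $s$ is thin, $\omega_H(s)=\omega(s)=s_1+s_2$.
\end{enumerate}
\end{theorem}

Part (a) contains the improvement from $2.41$ to $9/4+\varepsilon$ for
wreath products (Corollary~\ref{cor:wreath}). Part (b) has no error
term, although the groups $H^k$ have bounded exponent. For instance,
given $\kappa<1/2$, vector spaces over any one large enough prime
field yield exponent exactly $2$ for the shape $(1,1,\kappa)$. This
does not conflict with \cite{BCCGNSU}. Exponent $2$ for square matrices
requires all three matrices to nearly fill the group, while a thin
shape requires this of only one.

We do not lower the numerical bounds $\Omega(s)$. For thin shapes
that is impossible. A claimed proof that $\omega(1,1,\kappa)>2$ for
$\kappa>1/2$ is reported in \cite{kwise}, and \cite{WCLG} quotes
$\omega=9/4$ as an equality. If these statements are correct, then our
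constants $1/2$ and $9/4$ are optimal as well. We have not verified
them and do not use them. We also leave open whether one fixed $H$ can
have $\omega_H(1,1,1)=9/4$.

Two of our tools come from \cite{OAI}: the tripling degeneration
(Lemma~\ref{lem:triple}) and the separation of summands with a common
leg (Lemma~\ref{lem:separate}, an interval version of the formulation
by Li \cite{Li}). The third tool of \cite{OAI} is a concavity
degeneration that depends on cancellation. We replace it by cutting
several copies of an interval in staggered positions. The principle
behind part (b), that every variable of the largest matrix should be
used, goes back to Coppersmith \cite{Cop}.

\paragraph{Outline.}
The remainder of this section fixes notation and recalls what we need
from \cite{CU,CKSU}. Section~\ref{sec:subsets} reduces the problem to
finding combinatorial degenerations. Section~\ref{sec:intervals} gives
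the basic ones, and Section~\ref{sec:tree} assembles them into a tree
inside one cyclic group. Section~\ref{sec:using} proves
Theorem~\ref{thm:main} and passes to wreath products.

\subsection{Preliminaries and notation}

We write $[k]=\{1,\dots,k\}$ and $\Cyc_m=\Z/m\Z$. Intervals are
intervals of integers, logarithms are natural, and $\Ent$ denotes
Shannon entropy. When the letters $h,i,j$ occur together, they denote
$1,2,3$ in some order. The standard basis of $\mathbb R^3$ is
$\one_1,\one_2,\one_3$, and $|t|=t_1+t_2+t_3$ for a positive vector $t$.

A \emph{system} consists of three finite sets, its \emph{legs}, and a
set of triples with one entry in each leg. Elements lying in no triple
are ignored when systems are compared. The product $T\otimes U$ takes
Cartesian products of legs and of triples. The direct sum $T\oplus U$
takes disjoint unions, and $M\odot T$ is the direct sum of $M$ copies
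of $T$. An \emph{$h$-sum} is a union of systems that have the same leg
$h$ and are disjoint on the other two legs.

For a finite abelian group $H$, the system $[H]$ has three legs equal
to $H$, and its triples are those with sum zero. The \emph{matrix
system} $\mm{n_1,n_2,n_3}$ has the triples
\[
\big((k_2,k_3),\,(k_3,k_1),\,(k_1,k_2)\big),\qquad k_h\in[n_h].
\]
Its third leg has $n_1n_2$ elements. Let $E_h(n)$ be the matrix system
with $n_h=n$ and $n_i=n_j=1$. Then $T\otimes E_h(n)$ is an $h$-sum of
$n$ copies of $T$.

We say $T$ \emph{degenerates} to $U$, and write $T\dg U$, if the
elements of the legs of $T$ can be given integer weights so that every
triple has nonnegative total weight and the triples of weight zero
form a copy of $U$. This is Strassen's combinatorial degeneration
\cite{S87,BCS}. Deleting elements is a special case: give them weight
$1$ and the others weight $0$. Degenerations can be combined under
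$\oplus$, and under $\otimes$ by adding weights. They can also be
composed, by adding a large multiple of the first weighting to the
second.

\subsection{Background}

\begin{definition}[\cite{CKSU}, in additive form]
Triples $A_\mu,B_\mu,C_\mu$ of subsets of an abelian group satisfy the
\emph{simultaneous triple product property} if
\begin{equation}\label{eq:stpp}
(a-b)+(b'-c)+(c'-a')=0
\end{equation}
with $a\in A_\mu$, $b\in B_\mu$, $b'\in B_{\mu'}$, $c\in C_{\mu'}$,
$c'\in C_{\mu''}$, $a'\in A_{\mu''}$ forces $\mu=\mu'=\mu''$ and
$a=a'$, $b=b'$, $c=c'$. The group then \emph{simultaneously realizes}
the products $\mm{|A_\mu|,|B_\mu|,|C_\mu|}$.
\end{definition}

\begin{definition}\label{def:omegaH}
Let $\omega_H(s)$ be the infimum of the numbers $\gamma$ for which the
following holds for arbitrarily large $n$: there are $k$ and $M$ such
that $H^k$ simultaneously realizes $M$ copies of $\mm{n_1,n_2,n_3}$,
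with $n_h\ge n^{s_h}$ for all $h$ and $|H|^k\le Mn^\gamma$.
\end{definition}

By the reduction in \cite[Theorem~5.3]{CKSU}, these $M$ products
together have tensor rank at most $|H|^k$. Applying the resulting
algorithm recursively, to batches of $M$ products, bounds the rank of
$\mm{n_1^N,n_2^N,n_3^N}$ by $M\lceil|H|^k/M\rceil^N$. Hence
\begin{equation}\label{eq:lower}
s_1+s_2\le\omega(s)\le\omega_H(s).
\end{equation}

A group, abelian or not, \emph{realizes} $\mm{n_1,n_2,n_3}$ if it has
subsets $S_1,S_2,S_3$ of these sizes with the \emph{triple product
property}: for $x_h,y_h\in S_h$, the equation
$x_1y_1^{-1}x_2y_2^{-1}x_3y_3^{-1}=1$ forces $x_h=y_h$ for all $h$.

\begin{theorem}[\cite{CU}]\label{thm:CU}
If $G$ realizes $\mm{N,N,N}$ and its character degrees are at most
$D$, then $N^\omega\le D^{\omega-2}|G|$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~7.1]{CKSU}}]\label{thm:wreath}
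If $\Gamma$ simultaneously realizes $M$ copies of $\mm{n,n,n}$, then
$\Sym_M\ltimes\Gamma^M$ realizes $\mm{N,N,N}$ with $N=M!\,n^M$.
\end{theorem}

\section{From degenerations to subsets}\label{sec:subsets}

It is convenient to record a construction by four numbers.

\begin{definition}
A vector $(\gamma;e)=(\gamma;e_1,e_2,e_3)$ is \emph{attainable over
$H$} if it is a limit of vectors
\[
\frac1k\Big(\log\frac{|H|^k}{M};\ \log n_1,\log n_2,\log n_3\Big)
\quad\text{with}\quad [H]^{\otimes k}\dg M\odot\mm{n_1,n_2,n_3}.
\]
\end{definition}

The sum of a vector attainable over $H$ and one attainable over $H'$
is attainable over $H\times H'$, by taking products with a common
value of $k$. Deleting the nonzero elements of leg $h$ gives
$[H]\dg E_h(|H|)$, so the \emph{trivial vectors}
$\log|H|\cdot(1;\one_h)$ are attainable.

The next lemma removes the weights by passing to a power. Similar
conversions appear in \cite{BCCGNSU,AV}.

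\begin{lemma}\label{lem:subsets}
If $(\gamma;e)$ is a nonnegative linear combination of vectors
attainable over $H$, and $e_h\ge s_h$ for all $h$, then
$\omega_H(s)\le\gamma$.
\end{lemma}

\begin{proof}
Taking products, we find $\Gamma=H^k$ and a degeneration
$[\Gamma]\dg M\odot\mm{n_1,n_2,n_3}$ such that a positive multiple of
$(\log(|\Gamma|/M);\log n_1,\log n_2,\log n_3)$ is as close as we wish
to $(\gamma;e)$. It therefore suffices to find a constant $C$ such
that, for every $N$, the group $\Gamma^N$ simultaneously realizes at
least $M^N/(CN)^3$ products whose sizes are at least $n_h^N/(CN)$.

Pair each element of a leg with its weight, to get an element of
$\Gamma\times\Z$. Each of the $M$ summands then gives functions with
\[
\phi_1(k_2,k_3)+\phi_2(k_3,k_1)+\phi_3(k_1,k_2)=0 .
\]
Set $f_1(k_1)=-\phi_2(1,k_1)$ and $f_2(k_2)=\phi_1(k_2,1)$. Then
$\phi_3=f_1-f_2$, so
$f_2(k_2)-\phi_1(k_2,k_3)=f_1(k_1)+\phi_2(k_3,k_1)$. This common value
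depends only on $k_3$, and we call it $f_3(k_3)$. Thus
\[
\phi_3=f_1-f_2,\qquad \phi_1=f_2-f_3,\qquad \phi_2=f_3-f_1 .
\]
The $\Gamma$-component of each $f_h$ is injective, because that of each
$\phi_h$ is.

For a sequence $\mu\in[M]^N$ of summands, define
$F_h^\mu\colon[n_h]^N\to\Gamma^N\times\Z$ by applying the corresponding
maps $f_h$ coordinatewise and adding the integer components. For a
suitable $C$, all these integer sums lie in one set of at most $CN$
values. Restrict $F_h^\mu$ to the indices giving its most frequent
integer value $v_h^\mu$. Then keep only the sequences $\mu$ with the
most frequent triple $(v_1^\mu,v_2^\mu,v_3^\mu)=(v_1,v_2,v_3)$. Let
$A_\mu,B_\mu,C_\mu$ be the images in $\Gamma^N$ of the restricted maps
$F_1^\mu,F_2^\mu,F_3^\mu$. Their number and sizes are as required.

Suppose \eqref{eq:stpp} holds. In each of the $N$ coordinates, its
three differences form a triple of $[\Gamma]$. The weights of these $N$
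triples are nonnegative and add up to
$(v_1-v_2)+(v_2-v_3)+(v_3-v_1)=0$. So each has weight zero and is a
triple of one summand. It follows that $\mu=\mu'=\mu''$ and that the
indices match in every coordinate, which gives $a=a'$, $b=b'$, $c=c'$.
\end{proof}

Our degenerations will borrow a matrix system and return summands of
unequal sizes. The method of types and the usual cancellation argument
(see \cite{Li}) deal with both features.

\begin{lemma}\label{lem:borrow}
Suppose
$[H]\otimes\mm{R_1,R_2,R_3}\dg\bigoplus_\mu\mm{n_1^\mu,n_2^\mu,n_3^\mu}$.
Let $\pi$ be a probability distribution on the summands such that
$e_h=\Ex_\pi\log(n_h^\mu/R_h)$ is positive for each $h$. Then
$(\log|H|-\Ent(\pi);e)$ is attainable over $H$.
\end{lemma}

\begin{proof}
Take the $N$th power and keep the sequences of summands with one fixed
empirical distribution, chosen to tend to $\pi$. There are
$M=\exp(N\Ent(\pi)+o(N))$ of them, and they have equal sizes
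$R_h^N\exp(Ne_h+o(N))$. Round these sizes down to multiples of
$R_h^N$. With $V=\mm{R_1^N,R_2^N,R_3^N}$, we obtain
\[
[H]^{\otimes N}\otimes V\dg U\otimes V,\qquad
U=M\odot\mm{n_1,n_2,n_3},\qquad n_h=\exp(Ne_h+o(N)).
\]
Using this $k$ times gives
$[H]^{\otimes Nk}\otimes V\dg U^{\otimes k}\otimes V\dg U^{\otimes k}$.
Since $[H]\dg E_h(|H|)$, we have $[H]^{\otimes k_0}\dg V$ for some
$k_0$ independent of $k$. Let $k\to\infty$ and then $N\to\infty$.
\end{proof}

\section{Intervals and triangles}\label{sec:intervals}

For a vector $t$ of three positive integers, define the system
\[
P_j(t)=\{x\in\Z^3: x_1+x_2+x_3=0,\ 0\le x_h<t_h,\ 0\le x_i<t_i\}.
\]
It is the support of polynomial multiplication. We call legs $h$ and
$i$ its \emph{inputs} and leg $j$ its \emph{output}. It does not depend
on $t_j$, and translating the input intervals gives an isomorphic
system. We also regard the triangle
\[
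\Delta_m=\{x\in\Z_{\ge0}^3: x_1+x_2+x_3=m-1\}
\]
as a system.

\begin{lemma}\label{lem:triangle}
We have $[\Cyc_m]\dg\Delta_m$, $\Delta_m\dg\Delta_{m'}$ for $m'\le m$,
$\Delta_{ab}\dg\Delta_a\otimes\Delta_b$, and
$\Delta_{t_1+t_2}\dg P_3(t)$.
\end{lemma}

\begin{proof}
After a shift of one leg, $[\Cyc_m]$ consists of the $x\in[0,m)^3$ with
$x_1+x_2+x_3\equiv-1\pmod m$. Use the weight $x_1+x_2+x_3-(m-1)$. For
the second claim, delete the elements $x_1<m-m'$. For the third, write
$x_h=x_h'+ax_h''$ with $0\le x_h'<a$ and use the weight
$x_1'+x_2'+x_3'-(a-1)$. For the last, delete the elements $x_1\ge t_1$
and $x_2\ge t_2$.
\end{proof}

\subsection{Moving the output}

\begin{lemma}\label{lem:cut}
Partition the inputs $h$ and $i$ of $P_j(t)$ into nonempty intervals
$I_1<\dots<I_r$ and $J_1<\dots<J_r$. Then $P_j(t)$ degenerates to the
direct sum over $p\in[r]$ of its subsystems with $x_h\in I_p$ and
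$x_i\in J_p$. The weights on leg $h$ depend only on $I_1,\dots,I_r$.
\end{lemma}

\begin{proof}
For $2\le p\le r$ let $y_p=2(x_h-\min I_p)+1$ and
$z_p=2(x_i-\min J_p)+1$. Since $y_p+z_p$ is a function of $x_j$, the sum
\[
\sum_{p=2}^r\big(|y_p|+|z_p|-|y_p+z_p|\big)
\]
is a valid total weight. It is nonnegative, and it vanishes iff $y_p$
and $z_p$ have the same sign for every $p$. That happens iff $x_h$ and
$x_i$ lie in intervals with the same index. The sets $I_p+J_p$ are
disjoint, so the surviving subsystems form a direct sum.
\end{proof}

\begin{lemma}[after \cite{OAI}]\label{lem:triple}
The system $P_j(t+|t|\one_i)$ degenerates to an $h$-sum of two copies
of $P_j(t)$ and one copy of $P_i(t)$, with zero weights on leg $h$.
\end{lemma}

\begin{proof}
Here $0\le x_h<t_h$ and $0\le x_i<t_i+|t|$. Delete the largest value
of $x_i$, and put
\[
Y=[t_i,\,|t|-1),\qquad Z=[t_h+t_i-1,\,|t|-1).
\]
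Give weight $1$ to the elements $x_i\in Y$ and weight $-1$ to the
elements $x_j\in-Z$. If $-x_j=x_h+x_i\in Z$ then $x_i\in Y$, so all
total weights are nonnegative. The triples of weight zero are those
with $x_i<t_i$, those with $-x_j\in Z$, and those with $x_i\ge|t|-1$.
These three classes are disjoint on legs $i$ and $j$. In the first and
last, $x_h$ is arbitrary and $x_i$ ranges over $t_i$ consecutive
values. In the middle class, $x_h$ is arbitrary and $x_j$ ranges over
$|Z|=t_j$ consecutive values.
\end{proof}

Staggering the cuts in Lemma~\ref{lem:cut} lets us apply
Lemma~\ref{lem:triple} to only a small fraction of the pieces.

\begin{proposition}\label{prop:step}
Let $r$ be a positive integer and let $t^+=rt+|t|\one_i$. Then
$P_i(t^+)\dg r\odot P_i(t)$, and
\[
P_j(t^+)\otimes E_h(r)\dg U_1\oplus\dots\oplus U_r,
\]
where each $U_p$ is an $h$-sum of $r+1$ copies of $P_j(t)$ and one copy
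of $P_i(t)$.
\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{lem:cut} with equal intervals. For the
second, the left side is an $h$-sum of $r$ copies of $P_j(t^+)$. Cut
the common leg into $r$ intervals of length $t_h$. In the $q$th copy,
cut leg $i$ into $r$ intervals, of which the $q$th has length $t_i+|t|$
and the others have length $t_i$. The weights from Lemma~\ref{lem:cut}
agree on leg $h$, so we can use them in all copies at once. The result
is a direct sum over $p\in[r]$. Its $p$th term is an $h$-sum of $r-1$
copies of $P_j(t)$ and one copy of $P_j(t+|t|\one_i)$. Apply
Lemma~\ref{lem:triple} to that last copy.
\end{proof}

\subsection{Separating summands}

For an interval $I\subseteq[0,m)$, let $\Delta_m^h[I]$ be the subsystem
of $\Delta_m$ with $x_h\in I$. Note that
$\Delta_m^h[\{c\}]\cong E_h(m-c)$.

\begin{lemma}[after \cite{OAI,Li}]\label{lem:separate}
Let $U$ be an $h$-sum of $T_1,\dots,T_q$, and partition $I$ into
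nonempty intervals $I_1<\dots<I_q$. Then
\[
U\otimes\Delta_m^h[I]\dg\bigoplus_{p=1}^q T_p\otimes\Delta_m^h[I_p].
\]
\end{lemma}

\begin{proof}
Define affine functions by $g_1=0$ and
$g_p(y)=g_{p-1}(y)+2(y-\min I_p)+1$. For $y\in I_p$, the unique largest
of their values is $g_p(y)$. To a triple of $T_p$ paired with
$x\in\Delta_m^h[I]$, assign the weight
\[
\max_{p'}g_{p'}(x_h)-g_p(m-1-x_i-x_j).
\]
The first term depends only on leg $h$. The second splits between legs
$i$ and $j$, because $g_p$ is affine and each of those legs determines
$p$. The weight is nonnegative, and it vanishes iff $x_h\in I_p$.
\end{proof}

\section{The tree construction}\label{sec:tree}

We now iterate Proposition~\ref{prop:step}, choosing the index $i$ with
frequency $w_i$. Informally, each step divides $|t|$ by $r+1$ and
produces $r$ direct summands, so its logarithmic cost is about $1/r$.
If the output is $j\ne i$, the step also turns $r$ copies with a common
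leg $h$ into $r+2$, a gain of about $2/r$. The output will be $j$ for
about a $w_j$ fraction of the time. Hence we expect a gain of
$4w_iw_j$ in $e_h$ per unit of cost.

\begin{proposition}\label{prop:tree}
Let $w$ be a probability vector on $[3]$ with positive entries. There
is a constant $C$, and for each sufficiently large integer $r$ a
constant $C_r$, such that the following holds for all $m\ge2$. Put
$\lambda=(\log m)/(12r\log r)$.
\begin{enumerate}
\item[(a)] Some $(\gamma;e)$ attainable over $\Cyc_m$ satisfies
$\gamma\le\lambda+C_r$ and
\begin{equation}\label{eq:gain}
|e_h-4w_iw_j\lambda|\le C\lambda/r+C_r\qquad(h=1,2,3).
\end{equation}
\item[(b)] If $w_3=1/2$, some $(\gamma;e)$ attainable over $\Cyc_m$
satisfies \eqref{eq:gain} and $\gamma=e_1+e_2$.
\end{enumerate}
\end{proposition}

The proof occupies this section. Constants in $O(\cdot)$ depend only on
$w$, and those in $O_r(\cdot)$ may also depend on $r$. We may assume
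that $m$ is large in terms of $r$, because for bounded $m$ the trivial
vector $\log m\cdot(1;\one_1)$ satisfies both parts.

\subsection{Building the tree}

Set
\[
L=\lfloor r\lambda\rfloor,\qquad K=r^3,\qquad Q=(r(r+2))^L,\qquad
R=Q^2,\qquad Q_1=Q_2=KQ,\qquad Q_3=Q.
\]
Choose $i_1,\dots,i_L\in[3]$ so that the number of occurrences of $i$
among the first $\ell$ terms is always within $2$ of $\ell w_i$. To do
so, let $i_\ell$ be an index whose count so far is furthest below
$\ell w_i$. Then no count ever exceeds its target by $1$. The three
excesses sum to zero, so none falls below $-2$.

Define lengths backwards, by
\[
t^L_i=\lceil Kw_i\rceil+1,\qquad
t^{\ell-1}=rt^\ell+|t^\ell|\one_{i_\ell}.
\]
Then $|t^0|=(r+1)^L|t^L|\le(r+1)^L(K+6)$. Put
\[
m'=(t_1^0+t_2^0)Q_1Q_2Q_3,\qquad u=\lfloor m/m'\rfloor .
\]
We have $(r+1)r^3(r+2)^3\le r^{11}$ for $r\ge2$, and $r^{12L}\le m$.
Therefore $m'\le K^2(K+6)m^{11/12}\le m/K$ for large $m$, and so
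\begin{equation}\label{eq:fit}
(1-1/K)m\le um'\le m .
\end{equation}

Every node of the tree will be a system of the form
\begin{equation}\label{eq:node}
P_o(t^\ell)\otimes\bigotimes_{h=1}^3
\big(\Delta_{Q_h}^h[I_h]\otimes E_h(\rho_h)\big),
\end{equation}
and it will degenerate to the direct sum of its children. We call $o$
the output of the node. There are $u$ roots, each with $\ell=0$, $o=3$,
$I_h=[0,Q)$, and $\rho_h=R$. Lemma~\ref{lem:triangle} gives
\[
[\Cyc_m]\dg P_3(ut^0)\otimes\Delta_{Q_1}\otimes\Delta_{Q_2}\otimes\Delta_{Q_3},
\]
and Lemma~\ref{lem:cut} gives $P_3(ut^0)\dg u\odot P_3(t^0)$. Hence
$[\Cyc_m]\otimes\mm{R,R,R}$ degenerates to the direct sum of the roots.

For $\ell=1,\dots,L$, step $\ell$ replaces $t^{\ell-1}$ by $t^\ell$ at
every node, as follows.
\begin{itemize}
\item If $o=i_\ell$, use the first part of
Proposition~\ref{prop:step}. There are $r$ children, and no other
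parameter changes.
\item If $o\ne i_\ell$, let $h$ be the remaining index. We call this a
step of \emph{type $h$}. Split a factor $E_h(r)$ from $E_h(\rho_h)$ and
use the second part of Proposition~\ref{prop:step}. Then apply
Lemma~\ref{lem:separate} to each $U_p$, dividing $I_h$ into $r+2$ equal
parts. There are $r(r+2)$ children. Of these, $r$ have output $i_\ell$
and the rest have output $o$.
\end{itemize}
After $N_h$ steps of type $h$ we have $|I_h|=Q/(r+2)^{N_h}$ and
$\rho_h=R/r^{N_h}$. Since $N_h\le L$, all the divisions are exact.

Three closing steps follow, one for each $h$. The number
$\rho_h/|I_h|=Q(1+2/r)^{N_h}$ is an integer, so we can split a factor
$E_h(|I_h|)$ from $E_h(\rho_h)$. This factor is an $h$-sum of single
triples. We apply Lemma~\ref{lem:separate} to it, dividing $I_h$ into
single points. After these steps, a leaf with $I_h=\{c_h\}$ is
\begin{equation}\label{eq:leaf}
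P_o(t^L)\otimes\mm{n_1,n_2,n_3},\qquad
\frac{n_h}{R}=\Big(1+\frac2r\Big)^{N_h}\,\frac{Q_h-c_h}{Q}.
\end{equation}
The system $[\Cyc_m]\otimes\mm{R,R,R}$ degenerates to the direct sum of
all the leaves.

\subsection{Random paths}

Both the lengths and the distribution of the output are moving averages
of the sequence $(i_\ell)$. One estimate covers them both.

\begin{lemma}\label{lem:average}
Let $0<\theta<1$, and suppose that vectors $v_\ell$ satisfy
$v_\ell=(1-\theta)v_{\ell-1}+\theta\one_{i_\ell}+O(\theta^2)$. Then
\[
v_\ell=w+O\big(\theta+(1-\theta)^\ell\|v_0-w\|\big).
\]
The same holds for the reversed sequence $i_L,\dots,i_1$.
\end{lemma}

\begin{proof}
In either order, the sums $D_\ell=\sum_{k\le\ell}(\one_{i_k}-w)$ are
bounded. The vectors $y_\ell=v_\ell-w-\theta D_\ell$ therefore satisfy
$y_\ell=(1-\theta)y_{\ell-1}+O(\theta^2)$. Now sum a geometric series.
\end{proof}

Call a random path from a root to a leaf \emph{regular} if the
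following hold, conditionally on the path so far:
\begin{enumerate}
\item[(i)] at a step $\ell$ with $o\ne i_\ell$, the output becomes
$i_\ell$ with probability $1/r+O(1/r^2)$;
\item[(ii)] whenever $I_3$ is divided, all its parts are equally likely.
\end{enumerate}

\begin{lemma}\label{lem:regular}
At the end of a regular path, the sizes in \eqref{eq:leaf} satisfy
\[
\Ex\log(n_h/R)=4w_iw_j\lambda+O(\lambda/r)+O_r(1).
\]
\end{lemma}

\begin{proof}
Let $v_\ell$ be the distribution of the output after step $\ell$. By
(i), Lemma~\ref{lem:average} applies with $\theta=1/r$. Step $\ell$ has
type $h$ when $\{i_\ell,o\}=\{i,j\}$, so
\[
\Ex N_h=\sum_{\ell:\,i_\ell=i}v_{\ell-1}(j)+\sum_{\ell:\,i_\ell=j}v_{\ell-1}(i)
=2w_iw_jL+O(L/r+r).
\]
Multiplying by $\log(1+2/r)=2/r+O(1/r^2)$ gives
$4w_iw_j\lambda+O(\lambda/r)+O(1)$.

It remains to bound the last factor in \eqref{eq:leaf}. For $h=1,2$ it
lies between $1$ and $K$. By (ii) and induction upwards from the
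leaves, $c_3$ is uniform on the current interval $I_3$, conditionally
on reaching any given node. Thus $c_3$ is uniform on $[0,Q)$, and
\[
\Ex\log\frac{Q-c_3}{Q}=\frac1Q\log\frac{Q!}{Q^Q}
\]
lies between $-1$ and $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}(a)]
Choose a root uniformly, and then a child uniformly at every step. This
path is regular, with probability $1/(r+2)$ in (i). Each $I_h$ shrinks
from length $Q$ to length $1$, so every leaf has probability
$1/(ur^LQ^3)$. In each leaf keep one triple of $P_o(t^L)$, and apply
Lemma~\ref{lem:borrow}. Lemma~\ref{lem:regular} gives \eqref{eq:gain},
and it also gives $e_h>0$ when $r$ and then $m$ are large. Finally,
$m\le2um'$, so
\[
\gamma=\log\frac{m}{ur^LQ^3}
\le L\log\Big(1+\frac1r\Big)+\log\big(2K^2(K+6)\big)
\le\lambda+O_r(1).\qedhere
\]
\end{proof}

\subsection{Filling the third leg}

For part (b) we cannot afford even a constant factor of waste per
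copy of $\Cyc_m$. We first show that the tree uses almost all of the
third leg, and then we add summands that use the rest. Assume
$w_3=1/2$.

Put $\sigma_3(t)=t_1+t_2$ and $\sigma_1(t)=\sigma_2(t)=t_3$. Define the
\emph{mass} of the node \eqref{eq:node} to be
\[
\sigma_o(t^\ell)\,|I_3|\,Q_1Q_2\,\rho_1\rho_2 .
\]
The roots have total mass $um'R^2$.

\begin{lemma}\label{lem:mass}
The mass of a node that is not a leaf equals the total mass of its
children. The path to a leaf chosen with probability proportional to
its mass is regular.
\end{lemma}

\begin{proof}
Consider step $\ell$, and write $t=t^\ell$, $t^+=t^{\ell-1}$, and
$i=i_\ell$. If $o=i$, then $\sigma_o(t^+)=r\sigma_o(t)$ and there are
$r$ children. At a step of type $3$, each of the $r(r+2)$ children has
$\sigma$ divided by $r$ and $|I_3|$ divided by $r+2$. At a step of type
$1$ or $2$, the product $\rho_1\rho_2$ is divided by $r$, which cancels
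the $r$ choices of $U_p$. In this case exactly one of $o$ and $i$
equals $3$, so
\[
(r+1)\sigma_o(t)+\sigma_i(t)=r\sigma_o(t)+|t|=\sigma_o(t^+).
\]
A closing step divides $\rho_1$, $\rho_2$, or $|I_3|$ by the number of
children. This proves the first claim.

It follows that the path chooses each child with probability
proportional to its mass. Whenever $I_3$ is divided the children have
equal masses, which gives (ii). For (i), the vectors
$\tau^\ell=t^\ell/|t^\ell|$ satisfy
\[
\tau^{\ell-1}=\frac{r\tau^\ell+\one_{i_\ell}}{r+1},\qquad
\tau^L=w+O(1/K).
\]
Lemma~\ref{lem:average}, for the reversed sequence, gives
$\tau_3^\ell=1/2+O(1/r)$. Hence $\sigma_i(t)/\sigma_o(t)=1+O(1/r)$, and
the output changes with probability
\[
\frac{\sigma_i(t)}{(r+1)\sigma_o(t)+\sigma_i(t)}=\frac1r+O(1/r^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fill}
If $[H]\otimes\mm{R,R,R}\dg U$, then
$[H]\otimes\mm{R,R,2R}\dg U\oplus U'$, where $U'$ is a direct sum of
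matrix systems and $U\oplus U'$ uses all $|H|R^2$ elements of the third
leg.
\end{lemma}

\begin{proof}
The larger system is a $3$-sum of two copies of the smaller. On the
first copy, including the common third leg, use the weights that give
$U$. In the second copy, give weight zero to the elements $(0;k,k)$ of
the first leg, for $k\in[R]$. The triples through these elements are
\[
\big((0;k,k),\ (g;k,k_1),\ (-g;k_1,k)\big),\qquad g\in H,\quad k,k_1\in[R].
\]
They match the second leg bijectively with the third. For each element
of the third leg that $U$ does not use, give its partner the opposite
weight. Give a very large weight to every other element of the first
two legs of the second copy. The new triples of weight zero use exactly
the missing elements of the third leg. Grouped by their first entry,
they form a direct sum of systems $E_1(n)$ of various sizes, disjoint
from $U$.
\end{proof}

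\begin{proof}[Proof of Proposition~\ref{prop:tree}(b)]
We first turn each leaf into matrix systems. Write $t=t^L$. If
$o\ne3$, keep a single element of the input $h\ne3$ of $P_o(t)$, which
leaves $E_h(t_3)$. If $o=3$, apply Lemma~\ref{lem:cut} with lengths
$t_1-1,1$ on leg $1$ and $1,t_2-1$ on leg $2$, which leaves
$E_2(t_1-1)\oplus E_1(t_2-1)$. Each leaf thus becomes one or two matrix
systems, whose sizes differ from those in \eqref{eq:leaf} by factors
between $1$ and $K+2$.

Together, the third legs of these systems have at least
\[
(\sigma_o(t)-2)(Q_1-Q)(Q_2-Q)\rho_1\rho_2
\]
elements. Since $\sigma_o(t)\ge K/2$, this is at least $1-O(1/K)$ times
the mass of the leaf. Let $\pi_0$ be the distribution that picks a leaf
in proportion to its mass, and then one of its matrix systems in
proportion to the size of its third leg. By Lemmas~\ref{lem:mass}
and~\ref{lem:regular},
\begin{equation}\label{eq:pizero}
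\Ex_{\pi_0}\log(n_h^\mu/R)=4w_iw_j\lambda+O(\lambda/r)+O_r(1).
\end{equation}

Now Lemma~\ref{lem:fill} adds further summands, giving
\[
[\Cyc_m]\otimes\mm{R,R,2R}\dg\bigoplus_\mu\mm{n_1^\mu,n_2^\mu,n_3^\mu},
\qquad \sum_\mu n_1^\mu n_2^\mu=mR^2 .
\]
Let $\pi(\mu)=n_1^\mu n_2^\mu/(mR^2)$, and extend $\pi_0$ by zero to
the new summands. The leaves have total mass $um'R^2$. So
\eqref{eq:fit} and the count above give $\pi\ge(1-O(1/K))\pi_0$
pointwise, and the two distributions are within $O(1/K)$ in total
variation.

Every $n_h^\mu$ lies between $1$ and $2mR^2$, so
$|\log(n_h^\mu/R)|=O(\lambda r\log r)$. Because $K=r^3$, replacing
$\pi_0$ by $\pi$ changes \eqref{eq:pizero} by $O(\lambda/r)$. Borrowing
$2R$ in place of $R$ changes $e_3$ by $\log2$. Thus the numbers $e_h$
of Lemma~\ref{lem:borrow} satisfy \eqref{eq:gain}, and they are
positive when $r$ and then $m$ are large. Finally,
\[
\Ent(\pi)=\log(mR^2)-\Ex_\pi\log(n_1^\mu n_2^\mu)=\log m-e_1-e_2,
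\]
so the attainable vector has $\gamma=e_1+e_2$ exactly.
\end{proof}

\section{Using the tree construction}\label{sec:using}

All that is left is to choose $w$ and combine the cyclic factors of $H$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $s$ is not thin, let $s^*=s$. If it is thin, let
$s^*=(s_1,s_2,s_1s_2/(s_1+s_2))$. In both cases $\Omega(s^*)$ is given
by the second formula in the definition of $\Omega$, and it equals
$\Omega(s)$. Put
\[
w_h=\frac{s_i^*s_j^*}{s_1^*s_2^*+s_2^*s_3^*+s_3^*s_1^*}.
\]
Then $4w_iw_j=s_h^*/\Omega(s)$, and in the thin case $w_3=1/2$.

Fix a large $r$. Write $H$ as a product of at most $d$ nontrivial
cyclic groups. Add the vectors that Proposition~\ref{prop:tree} gives
for these factors, using part (b) in the thin case and part (a)
otherwise. The values of $\lambda$ add up to
$\Lambda=(\log|H|)/(12r\log r)$, and the constant errors add up to at
most $dC_r$. If $m_0$ is large in terms of $r$, then $|H|\ge m_0^d$
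implies $dC_r\le\Lambda/r$. After multiplying by $\Omega(s)/\Lambda$,
we have a positive multiple $(\gamma;e)$ of an attainable vector with
\[
e=s^*+O(1/r).
\]

Suppose $s$ is not thin. Then also $\gamma\le\Omega(s)+O(1/r)$.
Multiplying by a suitable factor $1+O(1/r)$ makes $e_h\ge s_h$ for all
$h$. Lemma~\ref{lem:subsets} gives $\omega_H(s)\le\Omega(s)+O(1/r)$,
which proves (a) for this shape once $r$ is large.

Suppose $s$ is thin. Then $\gamma=e_1+e_2$ and $s_3<s_3^*$. Multiply
$(\gamma;e)$ by a number $\theta$ with $s_3/s_3^*<\theta<1$, chosen in
terms of $s$ alone. For large $r$, the resulting vector has $e_1\le s_1$,
$e_2\le s_2$, $e_3\ge s_3$, and still $\gamma=e_1+e_2$. Adding the
multiples $(s_1-e_1)(1;\one_1)$ and $(s_2-e_2)(1;\one_2)$ of trivial
vectors gives $(s_1+s_2;s_1,s_2,e_3)$. Lemma~\ref{lem:subsets} yields
$\omega_H(s)\le s_1+s_2$, and \eqref{eq:lower} gives equality. This
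proves (b), and with it (a) for thin shapes.
\end{proof}

For square matrices, the bound can be stated with the ordinary triple
product property, in the same family of groups as in \cite{CKSU}.

\begin{corollary}\label{cor:wreath}
For every $\varepsilon>0$ and all sufficiently large $m$, some wreath
product $\Sym_M\ltimes(\Cyc_m^k)^M$ has three subsets with the triple
product property for which Theorem~\ref{thm:CU} gives
$\omega\le9/4+\varepsilon$.
\end{corollary}

\begin{proof}
We have $\Omega(1,1,1)=9/4$. By Theorem~\ref{thm:main}, for arbitrarily
large integers $n$ some $\Gamma=\Cyc_m^k$ simultaneously realizes $M$
copies of $\mm{n,n,n}$ with $|\Gamma|\le Mn^{9/4+\varepsilon/2}$. Apply
Theorem~\ref{thm:wreath}. The wreath product has an abelian subgroup of
index $M!$, so its character degrees are at most $M!$.
Theorem~\ref{thm:CU} then gives
\[
(M!\,n^M)^\omega\le(M!)^{\omega-1}|\Gamma|^M .
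\]
Since $(M!)^{1/M}\ge M/3$, this implies
$n^\omega\le3n^{9/4+\varepsilon/2}$. Take $n$ with
$n^{\varepsilon/2}\ge3$.
\end{proof}

\end{document}
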